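\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Eul}[2]{\genfrac{\langle}{\rangle}{0pt}{}{#1}{#2}}
\allowdisplaybreaks

\begin{document}
\title[Dynkin diagrams and intersection numbers]{Dynkin diagrams, intersection numbers and structure constants for toric manifolds of Weyl chambers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Toric varieties, intersection numbers, structure constants, mixed Eulerian numbers, permanents}
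\subjclass[2020]{14M25, 17B22, 05E14, 68Q17}

\begin{abstract}
We give one product formula, valid for every root system, for the intersection numbers of invariant divisors in the toric manifold of Weyl chambers. It contains Abe's formulas and settles the remaining types $F_4$, $E_6$, $E_7$, $E_8$. In type $A$ we also give a non-recursive signed formula for the structure constants of the cohomology. Finally, we realize the permanent of any integer matrix as such a structure constant. Hence, in each classical type, the structure constants admit no cancellation-free counting rule unless the polynomial hierarchy collapses.
\end{abstract}
\maketitle

\section{Introduction}
Let $\Phi$ be an irreducible root system of rank $n$ with Weyl group $W$, simple roots $\alpha_1,\dots,\alpha_n$ and fundamental coweights $\omega_1,\dots,\omega_n$, numbered as in \cite{Bou}. The Weyl chambers and the coweight lattice define a projective toric manifold $X=X(\Phi)$. Its invariant prime divisors are indexed by the coweights $x\in W\omega_1\sqcup\dots\sqcup W\omega_n$, and we write $\tau_x\in H^2(X)$ for their classes. For $u\in W$ put $\Des(u)=\{i\mid u\alpha_i<0\}$ and $d(u)=|\Des(u)|$. There are smooth invariant subvarieties $X_u$ and $Y^u$ with
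\[
[X_u]=\prod_{i\in\Des(u)}\tau_{u\omega_i},\qquad [Y^u]=\prod_{i\notin\Des(u)}\tau_{u\omega_i},
\]
and the $[X_u]$ form a $\Z$-basis of $H^*(X)$ \cite{Kly,DPS}. Define the structure constants by
\[
[X_u][X_v]=\sum_{w\in W}c_{u,v}^w[X_w].
\]

Abe \cite{Abe} computed all intersection numbers of invariant divisors, and so the numbers $\int_X[Y^w][X_u][X_v]$, for the classical types and for $G_2$. His formulas use Young diagrams and depend on the type. He deduced a recursion for the $c_{u,v}^w$, and he left the types $F_4,E_6,E_7,E_8$ open. In this paper we compute the intersection numbers in all types, and then ask whether the $c_{u,v}^w$ obey a rule of the same kind.

\medskip
We begin with the intersection numbers. By symmetry (see Section~\ref{sec:pre}) it is enough to treat a monomial $\tau_1^{m_1}\cdots\tau_n^{m_n}$ of degree $n$, where $\tau_i=\tau_{\omega_i}$. Write $m_i$ on the node $i$ of the Dynkin diagram $I=\{1,\dots,n\}$, and let $J=\{j\in I\mid m_j=0\}$. For adjacent nodes $i\sim j$, let $I_{ij}$ be the component containing $i$ after the bond between $i$ and $j$ is deleted, and put
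\[
a_{ij}=-\langle\alpha_j^\vee,\alpha_i\rangle,\qquad f_{ij}=\sum_{l\in I_{ij}}(m_l-1).
\]
For $j\in J$ put $b_j=\sum_{i\notin J,\ i\sim j}f_{ij}$. For a connected component $K$ of $J$, let $\cA_K(b)$ be Postnikov's mixed Eulerian number \cite{Pos} of the root system $\Phi_K$ with exponents $(b_j)_{j\in K}$; see \eqref{eq:mixed}.

\begin{theorem}\label{thm:int}
The number $\int_X\tau_1^{m_1}\cdots\tau_n^{m_n}$ is non-zero if and only if $f_{ij}\ge0$ for all $i\notin J$ and all $j\sim i$. In that case it equals
\[
(-1)^{|J|}\prod_{i\notin J}\Bigg((m_i-1)!\prod_{j\sim i}\frac{a_{ij}^{\,f_{ij}}}{f_{ij}!}\Bigg)\prod_K\cA_K(b),
\]
where $K$ runs over the components of $J$. Every factor $\cA_K(b)$ that occurs is given explicitly in Table~\ref{tab}.
\end{theorem}

For example, take $\tau_2^3\tau_8^5$ in type $E_8$. Then $J$ is of type $A_6$, and the nodes $4$ and $7$ are its third and last nodes. We have $f_{24}=2$ and $f_{87}=4$, so the intersection number is $\cA_{A_6}(0,0,2,0,0,4)=16$.

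The type $A$ formula was extended to matroids by Eur \cite{Eur}. Dastidar and Ross \cite{DR} derived that extension by writing normal bundles in terms of psi classes, and our proof is a root system version of their argument. Mixed Eulerian numbers are computed in all types in \cite{Pos,Hor,GJYZZ}. They are the intersection numbers of $W$-invariant classes, and Theorem~\ref{thm:int} reduces the non-invariant problem to a short list of them.

\medskip
Next let $\Phi$ be of type $A_n$, so that $W=\mathfrak S_{n+1}$. The \emph{walls} of an ordered set partition $F=B_0|B_1|\cdots|B_k$ of $[n+1]$ are the $k$ sets $B_0\cup\dots\cup B_{i-1}$, $1\le i\le k$. Let $F_w$ be obtained by cutting the word $w$ at its descents. For $1\le i\le k$ write $B_{i-1}\cup B_i=\{y_1<\dots<y_r\}$ and define
\[
q_iF=\sum_{l=1}^{r-1}\big(\one_{B_{i-1}}(y_l)-\one_{B_{i-1}}(y_{l+1})\big)\,
(\cdots|\,y_1\cdots y_l\,|\,y_{l+1}\cdots y_r\,|\cdots).
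\]
Here $\one_B$ is the indicator function of $B$, and the other blocks are unchanged. The linear operators $q_i$ satisfy the braid relations (Lemma~\ref{lem:hecke}), so reduced words define an operator $q_\sigma$ for each $\sigma\in\mathfrak S_{k+1}$.

For $u,v\in W$ we define a set $\cR(u,v)$ of ordered set partitions. It is empty unless the walls of $F_u$ and $F_v$ together form a chain. In that case they are the walls of a partition $G$. Call a wall of $G$ \emph{double} if it belongs to both $F_u$ and $F_v$, and let $\delta(u,v)$ be the number of double walls. The elements of $\cR(u,v)$ arise from $G$ by letting each double wall cut exactly one of its two neighbouring blocks into non-empty parts, as follows. A block $B$ cut only by the wall on its right becomes $U|V$ with $\min B\in U$. If it is cut only by the wall on its left, it becomes $U|V$ with $\min B\in V$. If it is cut by both, it becomes $U|V|U'$ with $\min B\in V$.

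\begin{theorem}\label{thm:str}
In type $A_n$, if $k=d(w)=d(u)+d(v)$, then
\[
c_{u,v}^w=(-1)^{\delta(u,v)}\sum_{F\in\cR(u,v)}\ \sum_{\sigma\in\mathfrak S_{k+1}}(-1)^{\ell(\sigma)}\,\big(\text{coefficient of $F$ in $q_\sigma F_w$}\big).
\]
\end{theorem}

One would prefer a product formula, or at least a rule without cancellation. Our last theorem is an obstruction to both.

\begin{theorem}\label{thm:per}
Given a $d\times d$ integer matrix $M$, one can construct $u,v,w\in\mathfrak S_{n+1}$ with $n=O\big(d^2+\sum|M_{ij}|\big)$, in time polynomial in $n$, such that $c_{u,v}^w=\per M$.
\end{theorem}

\begin{corollary}\label{cor:hard}
Fix one of the series $A,B,C,D$, and let $u,v,w$ be given as (signed) permutations. Computing $c_{u,v}^w$ is $\#\mathsf P$-hard. If the problem of deciding $c_{u,v}^w\neq0$ lies in $\mathsf{NP}$, and in particular if $|c_{u,v}^w|$ lies in $\#\mathsf P$, then the polynomial hierarchy collapses to $\Sigma_2^{\mathsf p}$.
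\end{corollary}

Membership in $\#\mathsf P$ means counting objects of polynomial size that can be recognized in polynomial time, as the Littlewood--Richardson rule does. We follow Ikenmeyer, Pak and Panova \cite{IPP} in taking this as the meaning of a counting rule. Theorem~\ref{thm:str} counts such objects with signs, and by Corollary~\ref{cor:hard} the cancellation cannot be removed unless the hierarchy collapses. We do not obtain an analogue of Theorem~\ref{thm:str} outside type $A$. There the $c_{u,v}^w$ are determined by Theorem~\ref{thm:int} and Abe's recursion.

Theorem~\ref{thm:int} is proved in Sections~\ref{sec:int} and~\ref{sec:types}, and Theorem~\ref{thm:str} in Section~\ref{sec:ring}. Section~\ref{sec:per} treats permanents.

\section{Preliminaries}\label{sec:pre}
In this section $\Phi$ may be reducible, in which case $X$ is the product of the manifolds of its components. By \cite[\S5.2]{Ful}, we have $\tau_{x_1}\cdots\tau_{x_k}=0$ unless $x_1,\dots,x_k$ lie in a common closed chamber, and
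\begin{equation}\label{eq:lin}
\sum_x\langle x,\lambda\rangle\tau_x=0\qquad\text{for all $\lambda$ in the span of $\Phi$}.
\end{equation}
A chamber contains exactly one coweight from each orbit $W\omega_i$. The group $W$ permutes the $\tau_x$ and preserves $\int_X$. So if $x_1,\dots,x_n$ lie in a common chamber, and $m_i$ of them belong to $W\omega_i$, then $\int_X\tau_{x_1}\cdots\tau_{x_n}=\int_X\tau_1^{m_1}\cdots\tau_n^{m_n}$.

For $\lambda$ in the span of $\Phi$ define the $W$-invariant class
\[
h_\lambda=\sum_{j\in I}\langle\omega_j,\lambda\rangle\sum_{x\in W\omega_j}\tau_x\ \in H^2(X;\R),
\]
and write $h_j=h_{\varpi_j}$, where the $\varpi_j$ are the fundamental weights. If $\lambda$ is dominant, the coefficients of $h_\lambda$ are the values of the support function of $P_\lambda=\operatorname{conv}(W\lambda)$. Hence $\int_Xh_\lambda^n=n!\Vol P_\lambda$, where the root lattice has covolume one \cite[\S\S5.3--5.4]{Ful}. The \emph{mixed Eulerian number}
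\begin{equation}\label{eq:mixed}
\cA_\Phi(b)=\int_Xh_1^{b_1}\cdots h_n^{b_n}\qquad(b_1+\dots+b_n=n)
\end{equation}
is therefore $n!$ times a mixed volume of the polytopes $P_{\varpi_j}$. If $\Phi$ is irreducible, these polytopes have full dimension, so $\cA_\Phi(b)>0$.

For $J\subset I$, let $Z_J$ be the intersection of the divisors of the $\omega_i$ with $i\notin J$. The chambers containing all these $\omega_i$ are the $W_J$-translates of the fundamental chamber, and so $Z_J=X(\Phi_J)$. For $v\in W_J$ and $j\in J$, the class $\tau_{v\omega_j}$ restricts to the class of the same name on $X(\Phi_J)$. Every other $\tau_x$, apart from the $\tau_i$ with $i\notin J$, restricts to zero.

\begin{lemma}\label{lem:res}
For $j\in J$, the class $h_j$ restricts to the class $h_j$ of $X(\Phi_J)$. For $i\notin J$,
\[
h_i|_{Z_J}=0,\qquad \tau_i|_{Z_J}=-\sum_{j\in J,\ j\sim i}a_{ij}h_j.
\]
\end{lemma}
\begin{proof}
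Subtracting \eqref{eq:lin} gives $h_\lambda=\sum_j\sum_{x\in W\omega_j}\langle\omega_j-x,\lambda\rangle\tau_x$. No $\tau_i$ occurs here, so only the terms $x=v\omega_j$ with $v\in W_J$ and $j\in J$ survive on $Z_J$. For these, $\omega_j-x$ is a combination of the coroots $\alpha_l^\vee$ with $l\in J$. We may thus replace $\lambda$ by its orthogonal projection $\lambda'$ to the span of $\Phi_J$, and we obtain $h_\lambda|_{Z_J}=h_{\lambda'}$. The projection of $\varpi_j$ is the $j$-th fundamental weight of $\Phi_J$ if $j\in J$, and is zero otherwise. Finally,
\[
\sum_{x\in W\omega_i}\tau_x=h_{\alpha_i}=2h_i-\sum_{j\sim i}a_{ij}h_j,
\]
and for $i\notin J$ only the term $\tau_i$ of the left side survives on $Z_J$.
\end{proof}

The definition of $h_\lambda$ also gives the facet formula (cf.\ \cite{Pos})
\begin{equation}\label{eq:facet}
\int_Xh_\lambda\,\gamma=\sum_{j\in I}\langle\omega_j,\lambda\rangle\,|W\omega_j|\int_{Z_{I\setminus\{j\}}}\gamma
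\qquad\text{for $W$-invariant $\gamma$.}
\end{equation}

\section{Intersection numbers for all types}\label{sec:int}
We prove Theorem~\ref{thm:int}, leaving the assertion about Table~\ref{tab} to the next section.

\begin{proof}[Proof of the formula in Theorem~\ref{thm:int}]
Since $\sum_l(m_l-1)=0$ and the Dynkin diagram is a tree, we have
\begin{equation}\label{eq:flow}
f_{ji}=-f_{ij},\qquad \sum_{j\sim i}f_{ij}=m_i-1 .
\end{equation}
The class of $Z_J=\prod_KX(\Phi_K)$ is $\prod_{i\notin J}\tau_i$, and $\sum_{i\notin J}(m_i-1)=|J|$. So Lemma~\ref{lem:res} gives
\[
\int_X\tau_1^{m_1}\cdots\tau_n^{m_n}=(-1)^{|J|}\int_{Z_J}\prod_{i\notin J}\Big(\sum_{j\in J,\ j\sim i}a_{ij}h_j\Big)^{m_i-1}.
\]
Expand by the multinomial theorem. A term is given by exponents $g_{ij}\ge0$, for $i\notin J$ and $j\sim i$, such that
\begin{equation}\label{eq:g1}
g_{ij}=0\ \text{ if } j\notin J,\qquad \sum_{j\sim i}g_{ij}=m_i-1 .
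\end{equation}
Mixed Eulerian numbers are positive, so this term has non-zero integral exactly when
\begin{equation}\label{eq:g2}
\sum_{j\in K}\ \sum_{i\notin J,\ i\sim j}g_{ij}=|K|\qquad\text{for every component $K$ of $J$}.
\end{equation}

Suppose that \eqref{eq:g1} and \eqref{eq:g2} hold, and let $i\notin J$ and $j\sim i$. The set $I_{ij}$ is a union of nodes outside $J$ and of whole components $K$. Add the equations \eqref{eq:g1} for those nodes and subtract the equations \eqref{eq:g2} for those components. All bonds inside $I_{ij}$ cancel, which leaves $g_{ij}=f_{ij}$. So at most one term contributes, and it exists only if these $f_{ij}$ are non-negative.

Conversely, suppose that $f_{ij}\ge0$ for all $i\notin J$ and $j\sim i$. Then \eqref{eq:flow} shows that $g=f$ satisfies \eqref{eq:g1}. Summing the second identity of \eqref{eq:flow} over the nodes of $K$ gives \eqref{eq:g2}. The term $g=f$ is the product in the theorem.
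\end{proof}

\begin{corollary}\label{cor:triple}
Let $u,v,w\in W$. Form the multiset consisting of the $u\omega_i$ with $i\in\Des(u)$, the $v\omega_i$ with $i\in\Des(v)$, and the $w\omega_i$ with $i\notin\Des(w)$. If it has $n$ elements and lies in one chamber, then $\int_X[Y^w][X_u][X_v]$ is given by Theorem~\ref{thm:int}, where $m_i$ is the number of its elements in $W\omega_i$. Otherwise this number is zero.
\end{corollary}

In type $A_n$, let $\lambda$ be the Young diagram with $m_i$ rows of length $i$. The three numbers $a_r,b_r,c_r$ that \cite{Abe} attaches to the corner in column $i$ are $m_i-1$, the size of the component of $J$ immediately before $i$, and $f_{i,i-1}$ (the last two are $0$ for $i=1$). The node $i$ contributes $\binom{a_r}{c_r}$ and that component contributes $\binom{b_r}{c_r}$. This recovers \cite[Theorem 1.1]{Abe}.

\section{Classical and exceptional types}\label{sec:types}
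Let $\Eul{b}{p}$ be the number of permutations of $b$ letters with $p$ descents.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{c|l|l}
type & monomial of degree $r$ & integral\\ \hline
$A_r$ & $h_p^b\,h_r^c$ \ ($b\ge1$) & $\sum_{i=0}^{p-1}\binom{r-i}{b}\Eul{b}{p-1-i}$\\
$A_r$ & $h_1^a\,h_2^b\,h_r^c$ \ ($a\ge1$, $r\ge3$) & $2^b\binom rc$\\
$B_r$ & $h_1^a\,h_r^b$ & $2^a\,r!/a!$\\
$C_r$ & $h_1^a\,h_r^b$ & $2^{r-1}\,r!/a!$\\
$D_r$ & $h_1^a\,h_r^b$ & $2^{a-1}\,r!/a!-2^{r-2}\binom{r-1}{a}$\\
$E_6$ & $h_1^6$ & $360$\\
$E_7$ & $h_7^7$ & $4896$
\end{tabular}
\medskip
\caption{The factors $\cA_K(b)$. For $p=1$ the first row is $\binom rb$.}\label{tab}
\end{table}

\begin{proposition}
The values in Table~\ref{tab} are correct. Up to a diagram automorphism of $K$, they include every factor $\cA_K(b)$ in Theorem~\ref{thm:int}.
\end{proposition}

The type $A$ rows are known \cite[\S4]{Liu}. We include their short proofs.

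\begin{proof}
We first show that the list is complete. We have $K\ne I$, and $b_j=0$ unless $j$ has a neighbour outside $K$. If $I$ is a path, then $K$ has type $A$, $B$ or $C$, and only its ends can have such a neighbour.

Otherwise $I$ has a branch node, with arms of lengths $(1,1,n-3)$ or $(1,2,n-4)$. Suppose that $K$ is a path. Apart from its ends, only the branch node can have a neighbour outside $K$. If the branch node is interior to $K$, then $K$ enters two arms, one of which has length at most two. Number $K$ starting from its end in that arm. The branch node gets the number $2$ or $3$, and in the second case node $1$ is a leaf of $I$. So $b$ is supported on $\{1,2,r\}$ or on $\{3,r\}$. Suppose that $K$ is not a path. Then it contains a whole arm of length one, and $b$ is supported on the ends of its other two arms. This gives the row $D_r$. If $K$ has type $E$, it also contains the whole arm of length two, which gives the last two rows.

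We now compute the values, using \eqref{eq:facet} and Lemma~\ref{lem:res}.

\emph{Type $A_r$.} For $c=0$ the first row is the classical formula $\int h_p^r=\Eul{r}{p-1}$ for the volume of a hypersimplex. For $c\ge1$ apply \eqref{eq:facet} with $\lambda=\varpi_r$ and $\gamma=h_p^bh_r^{c-1}$. The $j$-th facet is $X(A_{j-1})\times X(A_{r-j})$ and has weight $\binom r{j-1}$. For reasons of degree, only $j=1<p$ and $j=b+1>p$ can contribute. Hence
\[
\int_{X(A_r)}h_p^bh_r^c=\int_{X(A_{r-1})}h_{p-1}^bh_{r-1}^{c-1}+\binom rb\Eul{b}{p-1},
\]
where the first term is absent if $p=1$. The first row follows by induction. Next, \eqref{eq:facet} with $\lambda=\alpha_1$ gives $\int(2h_1-h_2)h_1\gamma=0$ for invariant $\gamma$. So in the second row each $h_2$ may be replaced by $2h_1$.

\emph{Types $B_r$ and $C_r$.} In type $B_r$ the polytope $P_{\varpi_1}$ is the standard cross-polytope and $P_{\varpi_r}$ is a unit cube. Thus $\Vol(sP_{\varpi_1}+P_{\varpi_r})=\sum_a\binom ra(2s)^a/a!$, which gives the third row. In type $C_r$ the cube has side $2$ and the root lattice has index $2$ in $\Z^r$. This multiplies the value by $2^{b-1}$.

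\emph{Type $D_r$.} The polytope $P_{\varpi_r}$ is a unit cube with $2^{r-1}$ corner simplices of volume $1/r!$ removed, and the root lattice has index $2$. So $\int h_r^r=(r!-2^{r-1})/2$, and this also holds for $D_2$ and $D_3$. For $a\ge1$ apply \eqref{eq:facet} with $\lambda=\varpi_1$. Among the facets $j\le r-2$ only $j=a$ contributes. It is $X(A_{a-1})\times X(D_b)$ and has weight $2^a\binom ra$. The facets $j=r-1$ and $j=r$ have type $A_{r-1}$ and weight $2^{r-2}$, and the latter contributes only when $b=0$. In all cases the total is
\[
2^{a-1}\binom ra\,(b!-2^{b-1})+2^{r-2}\binom{r-1}{b}=2^{a-1}\frac{r!}{a!}-2^{r-2}\binom{r-1}a .
\]
(The first term on the left is $0$ for $b=1$, and is the contribution of $j=r$ for $b=0$.)

\emph{Types $E_6$ and $E_7$.} A facet contributes only if its diagram is connected and contains the given node. For $h_1^6$ these are $j=2,6$, of types $A_5$ and $D_5$, and they give $1\cdot72\cdot1+\frac23\cdot27\cdot16=360$. For $h_7^7$ they are $j=1,2$, of types $D_6$ and $A_6$, and they give $1\cdot126\cdot32+\frac32\cdot576\cdot1=4896$.
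\end{proof}

For example, the self-intersection numbers $\int_X\tau_i^n$ for $i=1,\dots,n$ are
\begin{align*}
F_4&:\quad -24,\ -12,\ -3,\ -6,\\
E_8&:\quad -2488,\ -1191,\ -399,\ -105,\ -385,\ -1092,\ -2520,\ -4896.
\end{align*}

\section{The ring structure in type $A$}\label{sec:ring}
In type $A_n$ the coweights are the vectors $\one_S$ modulo $\one_{[n+1]}$, for non-empty proper subsets $S\subset[n+1]$. We write $\tau_S$ for their classes. A product of these classes vanishes unless the sets form a chain, and \eqref{eq:lin} becomes
\begin{equation}\label{eq:linA}
\sum_S\big(\one_S(y)-\one_S(y')\big)\tau_S=0\qquad(y,y'\in[n+1]).
\end{equation}
Let $X(B)$ be the same manifold built on a finite set $B$. For $F=B_0|\cdots|B_k$, let $[F]$ be the product of the $\tau_S$ over the walls of $F$. It is the class of a subvariety $X(F)=X(B_0)\times\dots\times X(B_k)$, and $[F_w]=[X_w]$. Write $B<B'$ if $\max B<\min B'$. We call $F$ \emph{standard} if $B_{i-1}<B_i$ holds for no $i$. The standard partitions are exactly the $F_w$.

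Let $\xi^w(F)$ be the coefficient of $[X_w]$ in $[F]$. The relations among the $[F]$ have been treated by Gr\"obner bases in \cite[\S2.4]{DST}. We solve them in closed form by an action of the $0$-Hecke algebra. This action operates on blocks, unlike the action on letters in \cite{HR}.

\begin{lemma}\label{lem:hecke}
We have $q_iF=F$ if $B_{i-1}<B_i$. Moreover $q_i^2=q_i$, $q_iq_j=q_jq_i$ for $|i-j|\ge2$, and $q_iq_{i+1}q_i=q_{i+1}q_iq_{i+1}$.
\end{lemma}
\begin{proof}
Only the last relation is not immediate. It involves three blocks, so we may take $F=B_0|B_1|B_2$, with union $B$. Put
\[
\phi(F)=\one_{B_0}\wedge\one_{B_0\cup B_1}\in\textstyle\bigwedge^2(\Z^B/\Z\one_B)
\]
and extend linearly. For $U\subset\{y_1<\dots<y_r\}$, summation by parts gives
\[
\one_U=\sum_{l<r}\big(\one_U(y_l)-\one_U(y_{l+1})\big)\one_{\{y_1,\dots,y_l\}}+\one_U(y_r)\one_{\{y_1,\dots,y_r\}}.
\]
So each $q_i$ rewrites one factor of $\phi(F)$ modulo the other, and $\phi q_i=\phi$.

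Call $F$ \emph{sorted} if $B_0<B_1<B_2$. Every term $C_0|C_1|C_2$ of $q_1F$ has $C_0<C_1$. In a term $C_0|C_1'|C_2'$ of its image under $q_2$, one of $\max C_1'$ and $\min C_2'$ lies in $C_1$. Hence $C_0\cup C_1'<C_2'$, and applying $q_1$ once more produces only sorted terms. By symmetry $q_2q_1q_2F$ also has only sorted terms. The non-empty proper initial segments of $B$ give a basis of $\Z^B/\Z\one_B$, so $\phi$ is injective on the span of the sorted partitions. Both triple products have image $\phi(F)$, so they are equal.
\end{proof}

Consider the usual alternating element of the $0$-Hecke algebra (cf.\ \cite{Nor}),
\[
\Theta=\sum_{\sigma\in\mathfrak S_{k+1}}(-1)^{\ell(\sigma)}q_\sigma .
\]
Since $q_\sigma q_i=q_{\sigma s_i}q_i$, pairing $\sigma$ with $\sigma s_i$ gives $\Theta q_i=0$.

\begin{proposition}\label{prop:dual}
If $d(w)=k$, then $\Theta F_w=\sum_F\xi^w(F)\,F$.
\end{proposition}
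\begin{proof}
Let $\xi$ denote the right side. Fix $i$, and let $H$ be a partition with $k$ blocks whose block in position $i-1$ is $\{y_1<\dots<y_r\}$. Multiplying \eqref{eq:linA} for the pair $y_l,y_{l+1}$ by $[H]$ gives
\[
\sum_{U|V}\big(\one_U(y_l)-\one_U(y_{l+1})\big)\,[\cdots|U|V|\cdots]=0,
\]
where the sum is over all ways to split that block into two non-empty parts. The coefficient of $[X_w]$ on the left equals the coefficient of $\cdots|y_1\cdots y_l|y_{l+1}\cdots y_r|\cdots$ in $q_i\xi$. Hence $q_i\xi=0$ for all $i$, and so $\Theta\xi=\xi$.

If $F$ is not standard, then $F=q_iF$ for some $i$, so $\Theta F=0$. If $F=F_u$, then $\xi^w(F)$ is $1$ for $u=w$ and $0$ otherwise. Therefore $\xi=\Theta\xi=\Theta F_w$.
\end{proof}

\begin{lemma}\label{lem:prod}
We have $[X_u][X_v]=(-1)^{\delta(u,v)}\sum_{F\in\cR(u,v)}[F]$.
\end{lemma}
\begin{proof}
We may assume that the walls of $F_u$ and $F_v$ form a chain. Let $G=B_0|\cdots|B_r$ be the partition with these walls. The product is $[G]$ times the classes of the double walls. On $X(B)$ put
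\[
\psi^+_B=\sum_{U\ni\min B}\tau_U,\qquad \psi^-_B=\sum_{U\not\ni\min B}\tau_U .
\]
By \eqref{eq:linA} for the pair $\min B_{i-1},\min B_i$, the class of the wall between $B_{i-1}$ and $B_i$ restricts to $-\psi^+_{B_{i-1}}-\psi^-_{B_i}$ on $X(G)$. The two sums for a block $B$ have no term in common, so $\psi_B^+\psi_B^-=\sum[U|V|U']$, summed over the splittings with $\min B\in V$. Expanding the product over the double walls gives the lemma.
\end{proof}

Theorem~\ref{thm:str} follows from Proposition~\ref{prop:dual} and Lemma~\ref{lem:prod}.

\medskip
We work out two examples that are needed below. In both $k=2$, so that $\Theta=1-q_1-q_2+q_1q_2+q_2q_1-q_1q_2q_1$. For $w=2143$ and $F_w=2|14|3$,
\begin{gather*}
q_1F_w=(12|4|3)-(1|24|3),\qquad q_2F_w=(2|1|34)-(2|13|4),\\
q_1q_2F_w=q_2q_1F_w=q_1q_2q_1F_w=(1|23|4)-(1|2|34)-(12|3|4).
\end{gather*}
For $w=25314$ and $F_w=25|3|14$,
\begin{align*}
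q_1F_w&=(2|35|14)-(23|5|14),\\
q_2F_w&=(25|13|4)-(25|1|34),\\
q_2q_1F_w&=(2|13|45)-(2|1|345)-(2|134|5)+(23|14|5),\\
q_1q_2F_w&=(1|25|34)-(1|235|4)+(12|35|4)-(123|5|4),\\
q_1q_2q_1F_w&=(1|2|345)-(1|23|45)+(12|3|45)-(12|34|5)+(123|4|5).
\end{align*}
Let $Q=\{3,4\}$ in the first case and $Q=\{3,4,5\}$ in the second. Then
\begin{equation}\label{eq:gadget}
\begin{gathered}
\xi^w(1|2|Q)=\xi^w(2|1|Q)=-1,\\
\sum_{\emptyset\ne U\subsetneq Q}\xi^w(12\,|\,U\,|\,Q\setminus U)=
\begin{cases}-2&\text{if } w=2143,\\ \phantom{-}1&\text{if } w=25314.\end{cases}
\end{gathered}
\end{equation}

\section{Structure constants and permanents}\label{sec:per}
For $N\subset[n+1]$, let $F\cap N$ be obtained by intersecting the blocks of $F$ with $N$ and discarding the empty ones.

\begin{lemma}\label{lem:skew}
Let $N_1>\dots>N_s$ be intervals that partition $[n+1]$. Let $w_a$ be an ordering of $N_a$, and let $w$ be the concatenation $w_1\cdots w_s$. If every block of $F$ lies in a single interval, then $\xi^w(F)=\prod_a\xi^{w_a}(F\cap N_a)$. Otherwise $\xi^w(F)=0$.
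\end{lemma}
\begin{proof}
The coordinate projections define a toric morphism $\pi\colon X\to\prod_aX(N_a)$. It maps $X(F)$ onto $\prod_aX(F\cap N_a)$. This map is an isomorphism if every block lies in a single interval, and it lowers the dimension otherwise. So $\pi_*[F]$ is $\prod_a[F\cap N_a]$ in the first case and $0$ in the second.

If $F$ is standard and every block lies in a single interval, then the intervals must appear in the order $N_1,\dots,N_s$, and each $F\cap N_a$ is standard. Hence $\pi_*[X_{w'}]=\prod_a[X_{w'_a}]$ if $w'$ is a concatenation $w'_1\cdots w'_s$ of orderings of $N_1,\dots,N_s$, and $\pi_*[X_{w'}]=0$ for all other $w'$. Now apply $\pi_*$ to $[F]=\sum_{w'}\xi^{w'}(F)[X_{w'}]$ and compare coefficients.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:per}]
Write each $M_{ij}$ as a non-empty sum of at most $|M_{ij}|+3$ terms equal to $2$ or $-1$. Regard these terms as weighted edges joining row $i$ to column $j$. By adding three parallel edges of weights $2,-1,-1$ if necessary, we may assume that the number $g$ of edges is even. Then $\per M$ is the sum, over all perfect matchings, of the products of the edge weights.

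To each edge $e$ assign an interval $N_e$, of length $4$ if $e$ has weight $2$ and of length $5$ if it has weight $-1$. Let $P_e$ consist of its two smallest elements, and put $Q_e=N_e\setminus P_e$. Let $w_e$ be the ordering of $N_e$ with pattern $2143$ or $25314$, respectively. We also use spare letters: one letter $z_e$ for each edge, and two letters $z_j',z_j''$ for each column. To a row with edges $e_1,\dots,e_p$, and to a column $j$ with edges $e_1,\dots,e_p$, attach respectively the chains of blocks
\[
P_{e_1}\,\|\,P_{e_2}\,\|\cdots\|\,P_{e_p}
\qquad\text{and}\qquad
z_j'\,\|\,Q_{e_1}z_{e_1}\,\|\cdots\|\,Q_{e_p}z_{e_p}\,\|\,z_j''.
\]
Let $G$ consist of all row chains followed by all column chains, with ordinary walls between the chains.

Give the spare letters the smallest values, decreasing from left to right in $G$. Place the intervals $N_e$ above them, decreasing in the order in which the $P_e$ appear. This uses $n+1\le6g+2d$ letters. The minima of the blocks of $G$ now decrease from left to right, so $G$ and all its coarsenings are standard. Define $u$ by $F_u=G$, and define $v$ by letting $F_v$ have exactly the walls marked $\|$. These are the double walls, and $\delta(u,v)=(g-d)+(g+d)$ is even. Let $w$ be the concatenation of the $w_e$, in decreasing order of the intervals, followed by the spare letters in decreasing order.

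By Lemma~\ref{lem:prod}, $c_{u,v}^w=\sum_{F\in\cR(u,v)}\xi^w(F)$. We apply Lemma~\ref{lem:skew}, with each spare letter as its own interval. Only those $F$ in which every $z_e$ is a block by itself can contribute. We describe these $F$ chain by chain.

A row chain has $p$ blocks and $p-1$ double walls, and a block with two elements can be cut at most once. So exactly one block $P_e$ is uncut, and the choice of this block determines $F$ on the chain.

In a column chain the two singletons cannot be cut, every block $Q_ez_e$ must be cut, and there are $p+1$ double walls. So exactly one block is cut twice. Its minimum is $z_e$, so it becomes $U|z_e|Q_e\setminus U$, where $\emptyset\ne U\subsetneq Q_e$ is arbitrary. The choice of this block and of $U$ determines $F$ on the chain, and each other block becomes $Q_e|z_e$ or $z_e|Q_e$.

Thus $F$ selects one edge at each row and one edge at each column. Since $w_e$ has two descents, $\xi^{w_e}(F\cap N_e)=0$ unless $F\cap N_e$ has three blocks. It has three blocks exactly when $e$ is selected at both of its ends or at neither. So the selected edges form a perfect matching. By \eqref{eq:gadget}, an edge outside the matching contributes the factor $-1$. An edge in the matching contributes minus its weight, after summing over $U$. Hence $c_{u,v}^w=(-1)^g\per M=\per M$.
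\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hard}]
We first reduce to type $A$. Let $J\subset I$. If $u\in W_J$, then $\Des(u)\subset J$, and $[X_u]$ restricts to the basis class of $Z_J=X(\Phi_J)$ indexed by $u$. In general, the fixed points of $X_u$ are indexed by the coset $uW_{I\setminus\Des(u)}$, whose shortest element is $u$. This coset meets $W_J$ only if $u\in W_J$, so $[X_u]$ restricts to zero for $u\notin W_J$. Therefore $c_{u,v}^w$ is the same for $\Phi$ and for $\Phi_J$ whenever $u,v,w\in W_J$. Each of $B_{n+1},C_{n+1},D_{n+1}$ contains $A_n$ in this way, so Theorem~\ref{thm:per} holds in all four series.

The first assertion now follows from Valiant's theorem that the permanent of $0/1$ matrices is $\#\mathsf P$-hard \cite{Val}.

For the second we use a standard guess-and-verify argument (cf.\ \cite{CP}). View a permanent as a weighted count of cycle covers of a directed graph. An arc of integer weight $t\ne0$ can be replaced by an acyclic network with $O(1+\log|t|)$ new vertices and bounded weights, whose path weights add up to $t$. If each new vertex gets a loop of weight one, the permanent is unchanged (cf.\ \cite{BH}). So if deciding $c_{u,v}^w\ne0$ lies in $\mathsf{NP}$, then so does deciding $\per M\neq0$ for integer matrices written in binary.

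Let $M$ be a $d\times d$ matrix with entries $0$ and $1$. In polynomial time we either find that $\per M=0$, or permute the columns so that all diagonal entries are $1$. In the second case the leading principal submatrices $M_t$ satisfy $1\le\per M_t\le d!$, where $\per M_0=1$. Put $p_0=1$ and guess integers $1\le p_1,\dots,p_d\le d!$. We have $p_t=\per M_t$ for all $t$ if and only if
\[
p_{t-1}\per M_t-p_t\per M_{t-1}=0\qquad(1\le t\le d).
\]
The left side is the permanent of the matrix obtained from $M_t$ by multiplying the last row by $p_{t-1}$ and then subtracting $p_t$ from the last diagonal entry. So an $\mathsf{NP}$ oracle verifies the guess. It follows that $\mathsf P^{\#\mathsf P}\subset\mathsf{NP}^{\mathsf{NP}}=\Sigma_2^{\mathsf p}$. By Toda's theorem \cite{Tod}, the polynomial hierarchy is contained in $\mathsf P^{\#\mathsf P}$, and the corollary follows.
\end{proof}

\end{document}
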